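\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title{Axiomatic Morse-Bott theory in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Nelson defined the homology of a Morse-Bott system whose critical manifolds are circles, under hypotheses in which only one-dimensional moduli spaces are compactified. We extend their theorem to closed critical manifolds of arbitrary dimension. The coefficients are integers, the moduli spaces need not have compactifications with corners, and the evaluation maps need not be submersions. We also show that any two morphisms become composable after a homotopy. The resulting homotopy category of Morse-Bott systems is equivalent to the derived category of $\Z/2$-graded complexes of abelian groups with countable homology. In particular, homology is a complete invariant of a system up to homotopy equivalence.
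\end{abstract}

\tableofcontents

\section{Introduction}

When the functional underlying a Floer theory is Morse-Bott, its critical points form manifolds, and a flow line can break into two pieces which meet at a point of such a manifold. To obtain a chain complex, one has to organize the resulting fiber products of moduli spaces. The general procedures for doing this ask a good deal of the analysis. Typically, moduli spaces of large dimension must be compactified to manifolds with corners.

Hutchings and Nelson \cite{HN} found that much less is needed when the critical manifolds are circles. From axioms in which the only compactifications are topological $1$-manifolds, they constructed a ``cascade homology'' over $\Z$, together with homotopy invariant induced maps. Their theorem has two restrictions. The construction depends on the cyclic ordering of points on a circle. Also, two morphisms can be composed only under transversality hypotheses, so the morphisms do not form a category.

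The purpose of this paper is to remove both restrictions, and to determine the category that results. We replace each moduli space by an operator on chains which is supported on the image of that moduli space. For dimension reasons, the only obstruction to choosing these operators coherently lies in the codimension one boundary. This is why no information about gluing at corners is needed.

\subsection{Summary of results}

A Morse-Bott system, in the sense of \S\ref{sec:def}, includes a countable $\Z/2$-graded set $X$, and for each $x\in X$ a closed manifold $S(x)$ with a local system $\mc O_x$. The manifolds $S(x)$ may have different dimensions and need not be orientable. Of a moduli space of flow lines from $x$ to $y$, we retain only its image in $S(x)\times S(y)$, the image of its ends, and its fundamental class. The axioms say that configurations with two breaks have codimension at least two, and that away from them the boundary of the fundamental class is the expected sum of fiber products.

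\begin{theorem}\label{thm:main}
\begin{description}
\item{(a)} A Morse-Bott system $A$ (Definition~\ref{def:system}) determines a $\Z/2$-graded chain complex $C_*(A)$, up to canonical chain homotopy equivalence. Its homology $H_*(A)$ is computed by a cascade complex, freely generated over $\Z$ by the critical points of generic Morse functions on the manifolds $S(x)$.
\item{(b)} A morphism $\Phi:A\to A'$ (Definition~\ref{def:morphism}) determines a chain homotopy class of chain maps $\Phi_\sharp:C_*(A)\to C_*(A')$. The identity morphism induces the identity, homotopic morphisms induce the same class, and $(\Psi\circ\Phi)_\sharp=\Psi_\sharp\circ\Phi_\sharp$ whenever $\Phi$ and $\Psi$ are composable (Definition~\ref{def:composable}).
\item{(c)} Conversely:
\begin{description}
\item{(i)} Every chain homotopy class of chain maps $C_*(A)\to C_*(A')$ is induced by a morphism.
\item{(ii)} If $\Phi_\sharp=\Phi'_\sharp$, then $\Phi$ and $\Phi'$ are homotopic.
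\item{(iii)} Any morphisms $A\to A'$ and $A'\to A''$ are homotopic to a composable pair.
\end{description}
\item{(d)} Morse-Bott systems arise as follows.
\begin{description}
\item{(i)} Smooth moduli spaces over critical manifolds of any dimensions define a system if they satisfy fiber product transversality, compactness up to breaking, and a gluing axiom for one-dimensional constrained moduli spaces (Proposition~\ref{prop:moduli}).
\item{(ii)} The countable systems of \cite{HN}, and their morphisms, define systems and morphisms in our sense. For these, $C_*(A)$ is quasi-isomorphic to the cascade complex of \cite{HN}, compatibly with the induced maps up to chain homotopy.
\end{description}
\end{description}
\end{theorem}

\begin{corollary}\label{cor:main}
Morse-Bott systems and homotopy classes of morphisms form a category. The functor $C_*$ is an equivalence from this category to the derived category of $\Z/2$-graded complexes of abelian groups with countable homology. In particular, two systems are homotopy equivalent if and only if their homologies are isomorphic, and the group $[A,A']$ of homotopy classes fits into an exact sequence
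\[
0\to\bigoplus_{i\in\Z/2}\Ext\big(H_i(A),H_{i+1}(A')\big)\to[A,A']\to\bigoplus_{i\in\Z/2}\Hom\big(H_i(A),H_i(A')\big)\to0.
\]
\end{corollary}

Thus no homotopy invariant finer than homology can be extracted from these axioms.

\subsection{Examples}

\begin{example}
The systems used in \cite{HN2} to define nonequivariant and $S^1$-equivariant contact homology fall under Theorem~\ref{thm:main}(d.ii). The composite of two cobordism morphisms is then always defined as a homotopy class, with no transversality to check.
\end{example}

\begin{example}
Suppose the moduli spaces compactify to manifolds with corners whose strata are transverse fiber products, with the gradings and orientations of \S\ref{sec:moduli}, and that the Finiteness axiom holds. Then Proposition~\ref{prop:moduli} applies, and we obtain cascade homology over $\Z$ for critical manifolds of any dimension. That this should be possible for flow categories was suggested in \cite[\S1.3]{HN}.
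\end{example}

\subsection{Comparison with other approaches}

\begin{remark}
Apart from \cite{HN}, the closest earlier work is that of Zhou \cite{Z}. He treats critical manifolds of any dimension under fiber product transversality, with real coefficients and with moduli spaces that are compact manifolds with corners. C\^ot\'e--Kartal \cite{CK} and Bonciocat \cite{Bon} obtain spectra from framed Morse-Bott flow categories, again using smooth corner structures. Integral theories based on geometric chains go back to Fukaya \cite{Fu}; the versions in \cite{BH,DME} assume that evaluation maps are submersions. Corollary~\ref{cor:main} is an integral Morse-Bott analogue of the equivalences of Abouzaid--Blumberg \cite{AB} and Hedenlund--Oldervoll \cite{HO}, which concern $\infty$-categories of flow categories with corners.
\end{remark}

\begin{remark}
Several of our ingredients come from elsewhere. Describing a chain by its support and a relative homology class is due to Goresky--MacPherson \cite{GM}, and discarding sets of codimension two is the idea behind pseudocycles; see \cite{Sch}. Inductive choices of representing chains appear in Barraud--Cornea \cite{BC}, and sheaf theory is used in place of smooth structures by Pardon \cite{P}. The relation between convolution and composition of sheaf maps is standard \cite{CG,FM}. Cascades are due to Bourgeois \cite{Bou} and Frauenfelder \cite{Fr}. Their derivation from \cite{HL} and homological perturbation, which we follow in \S\ref{sec:cascades}, is explained in \cite{Z}.
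\end{remark}

\begin{remark}
We keep the Finiteness axiom of \cite{HN}, so the completions allowed in \cite{Z} are not treated. Also, the morphisms and homotopies produced by Theorem~\ref{thm:main}(c) are made of locally finite simplicial chains. For circles, we do not claim that they satisfy the more restrictive axioms of \cite{HN}.
\end{remark}

\subsection{The rest of the paper}

In \S\ref{sec:systems} we define systems, morphisms and homotopies, and show how moduli spaces give rise to them. In \S\ref{sec:homology} we construct the chain complex, prove functoriality and its converse, and derive the cascade formula. The proof of the main theorem is assembled in \S\ref{sec:conclusion}. Numbered references to \cite{HN} follow the arXiv version.

\section{Morse-Bott systems}\label{sec:systems}

\subsection{Conventions}

\subsubsection{Orientations}

If $M=M'\times S$ and $N=S\times N'$, we orient $M\times_SN$ as $M'\times S\times N'$. A general transverse fiber product is oriented by applying this rule to determinant lines, with Koszul signs. The fiber product is then associative, and
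\begin{equation}\label{eq:stokes}
\partial(M\times_SN)=\partial M\times_SN\;\cup\;(-1)^{\dim M-\dim S}M\times_S\partial N.
\end{equation}
When $S$ is a circle, this is the convention of \cite{HN}.

\subsubsection{Classes and convolution}

A \emph{critical manifold} is a closed smooth manifold $S$ with a local system $\mc O$ locally isomorphic to $\Z$. Let $S,S'$ be critical manifolds and let $n=\dim S$. Let $Z$ be a locally compact finite-dimensional space with maps $e_+:Z\to S$ and $e_-:Z\to S'$. Using Borel--Moore homology, define
\[
G_k(Z)=H^{BM}_{n+k}\big(Z;\,e_+^*(\mc O\otimes\mathrm{or}_S)\otimes e_-^*\mc O'\big).
\]
If $Z$ is an $(n+k)$-manifold, we call it \emph{oriented} when it has an orientation with values in this local system. It then has a fundamental class in $G_k(Z)$. Writing $\dim$ for covering dimension, with $\dim\emptyset=-\infty$, we have
\begin{equation}\label{eq:vanish}
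G_k(Z)=0\quad\text{if }\dim Z<n+k.
\end{equation}

Let $\omega_S$ be the dualizing complex, and put $\mc D_S=\omega_S\otimes\mc O$. Verdier duality \cite[Ch.~III]{KS} gives
\begin{equation}\label{eq:verdier}
G_k(Z)=\Hom\big(Re_{-!}\,e_+^*\mc D_S[k],\ \mc D_{S'}\big),
\end{equation}
where $\Hom$ is taken in the derived category of sheaves on $S'$. We place shifts on the right. Thus the fundamental class of $S\times F$ acts by the cross product with $[F]$ on the right, followed by pushforward.

Suppose that $Z'$ maps to $S'$ and $S''$. Given $\gamma\in G_k(Z)$ and $\gamma'\in G_l(Z')$, apply the functor $Re'_{-!}{e'_+}^*$ to $\gamma$ and compose with $\gamma'$. By proper base change, the result is a class $\gamma*\gamma'\in G_{k+l}(Z\times_{S'}Z')$, the \emph{convolution}. We use the following standard facts; see \cite{FM} and \cite[\S2.7, \S8.6]{CG}. Convolution is associative, and the diagonal $\Delta$ is a unit. It commutes with proper pushforward and with restriction to open subsets. It takes the fundamental classes of two manifolds to the fundamental class of their fiber product, if the latter is transverse.

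For compact sets $B\subset K\subset S\times S'$, define
\[
\delta=(-1)^n\partial:G_k(K\setminus B)\longrightarrow G_{k-1}(B).
\]
An inclusion of pairs $(K,B)$ induces a map on the groups $G_k(K\setminus B)$, which we omit from the notation. Write the composition of relations as
\[
KK'=\{(a,c)\mid (a,b)\in K\text{ and }(b,c)\in K'\text{ for some }b\}.
\]
Convolution, followed by restriction and pushforward, gives a product
\begin{equation}\label{eq:conv}
G_k(K\setminus B)\otimes G_l(K'\setminus B')\longrightarrow G_{k+l}\big(KK'\setminus(BK'\cup KB')\big).
\end{equation}
Away from $BB'$ it satisfies $\delta(\gamma*\gamma')=\delta\gamma*\gamma'+(-1)^k\gamma*\delta\gamma'$. (This rule also follows from Proposition~\ref{prop:kernel} below.)

\subsubsection{Graded relations}

Let $X$ and $X'$ be countable $\Z/2$-graded sets whose elements $x$ label critical manifolds $S(x)$ of dimension $n_x$. A \emph{graded relation} $T$ is a family of sets $T_k(x,y)\subset S(x)\times S(y)$, for $k\in\Z$, $x\in X$ and $y\in X'$. We require that for each $x$ only finitely many $y$ occur, and that $T_k(x,y)=\emptyset$ for $k\ll0$. Define
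\[
(TT')_k(x,y)=\bigcup_{z,\ i+j=k}T_i(x,z)\,T'_j(z,y),\qquad T[1]_k=T_{k-1}.
\]
The diagonal $\Delta$ is a graded relation concentrated in degree $0$.

We call $T$ \emph{thin} if each $T_k(x,y)$ is covered by countably many smooth images of manifolds of dimension at most $n_x+k$. We call a compact $T$ \emph{small} if $\dim T_k(x,y)\le n_x+k$ for all $k,x,y$. Compact thin relations are small, because Hausdorff dimension bounds covering dimension. Finite unions of small relations are small. See \cite[Ch.~III, VII]{HW} for both facts.

\begin{definition}
A \emph{correspondence of degree $t$} from $X$ to $X'$ is a triple $(K,B,\mu)$. Here $K$ and $B$ are compact thin graded relations with $B[1]\subset K$, and $\mu$ is a family of classes
\[
\mu_k(x,y)\in G_k\big(K_k(x,y)\setminus B_{k-1}(x,y)\big).
\]
We require that $K_k(x,y)=\emptyset$ unless $k+|y|-|x|\equiv t\pmod 2$.
\end{definition}

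We convolve such families as matrices. For any family indexed by $k$, a bar multiplies the $k$th term by $(-1)^k$.

\subsection{The fundamental definition}\label{sec:def}

\begin{definition}\label{def:system}
A \emph{Morse-Bott system} $A$ consists of a countable $\Z/2$-graded set $X$, a critical manifold $S(x)$ for each $x\in X$, and a correspondence $(K,B,\mu)$ of degree $-1$ from $X$ to itself, satisfying the following axioms.
\begin{description}
\item{(Finiteness)} Write $x\to y$ if some $K_k(x,y)$ is nonempty. Then each $x$ begins only finitely many sequences $x\to x_1\to\cdots\to x_r$.
\item{(Breaking)} $KK\subset B$.
\item{(Corners)} The \emph{corner set} $R=KB\cup BK$ is small.
\item{(Boundary)} $\delta\mu=\ol\mu*\mu$ away from $R$. That is, in $G_{k-1}(B_{k-1}\setminus R_{k-2})$,
\[
\delta\mu_k(x,y)=\sum_{z,\ i+j=k-1}(-1)^i\mu_i(x,z)*\mu_j(z,y).
\]
\end{description}
\end{definition}

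The last axiom makes sense because $R[1]\subset KK\subset B$. We write $>$ for the partial order generated by $\to$. The \emph{height} of $x$ is the maximal length of a sequence starting at $x$.

\begin{remark}
The Corners axiom cannot be omitted. Take three circles, indexed by $x,y,z$. Let $\mu_{-1}(x,y)$ be a point $(a,b)$. Let $\mu_0(y,z)$ be the diagonal, with $B_{-1}(y,z)=\{(b,b)\}$. Let $K_0(x,z)=B_{-1}(x,z)=\{(a,b)\}$. The other axioms hold, the Boundary axiom for $(x,z)$ being vacuous. But the composite $H_1(S(x))\to H_0(S(y))\to H_0(S(z))$ is nonzero, so these maps cannot be induced by the components of a differential.
\end{remark}

\subsection{Morphisms and homotopies}

Let $A$ and $A'$ be systems, with correspondences $(K,B,\mu)$ and $(K',B',\mu')$. We denote the data of a correspondence $\Phi$ from $X$ to $X'$ by $(K^\Phi,B^\Phi,\mu^\Phi)$. The difference $\Phi-\Phi'$ is formed by taking unions of the sets and subtracting the classes.

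\begin{definition}\label{def:morphism}
Let $t\in\{0,1\}$. Let $\Psi$ be a correspondence of degree $t-1$, which is empty if $t=0$. A correspondence $\Phi$ of degree $t$ is a \emph{primitive} of $\Psi$ if the following hold.
\begin{description}
\item{(Breaking)} $K^\Psi\cup KK^\Phi\cup K^\Phi K'\subset B^\Phi$.
\item{(Corners)} The set $R^\Phi=B^\Psi\cup KB^\Phi\cup BK^\Phi\cup K^\Phi B'\cup B^\Phi K'$ is small.
\item{(Boundary)} Away from $R^\Phi$,
\[
\delta\mu^\Phi=\begin{cases}\ol{\mu^\Phi}*\mu'-\mu*\mu^\Phi,&t=0,\\ \ol{\mu^\Phi}*\mu'+\ol\mu*\mu^\Phi+\mu^\Psi,&t=1.\end{cases}
\]
\end{description}
A \emph{morphism} from $A$ to $A'$ is a primitive with $t=0$. A \emph{homotopy} from a morphism $\Phi$ to a morphism $\Phi'$ is a primitive of the morphism $\Phi-\Phi'$.
\end{definition}

\begin{example}\label{ex:identity}
Put $\wh K=\Delta\cup K[1]$. The inclusions $B[1]\subset K$ and $KK\subset B$ give
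\begin{equation}\label{eq:absorb}
\wh K\wh K=\wh K,\qquad \wh KK=K\wh K=K,\qquad \wh KB=B\wh K=B.
\end{equation}
The \emph{identity morphism} is $(\wh K,K,[\Delta])$. Its corner set is $B$, and its Boundary axiom reads $0=\mu-\mu$. For any morphism $\Phi$, the Breaking and Corners definitions show in the same way that composing with $\wh K$ on the left, or $\wh K'$ on the right, preserves each of $K^\Phi$, $B^\Phi$ and $R^\Phi$.
\end{example}

\subsection{Composition of morphisms}

\begin{definition}\label{def:composable}
Given morphisms $\Phi:A\to A'$ and $\Psi:A'\to A''$, put
\[
\Psi\circ\Phi=\big(K^\Phi K^\Psi,\ B^\Phi K^\Psi\cup K^\Phi B^\Psi,\ \mu^\Phi*\mu^\Psi\big).
\]
We say that $\Phi$ and $\Psi$ are \emph{composable} if the first two entries are thin and the resulting corner set is small.
\end{definition}

We check in \S\ref{sec:functoriality} that $\Psi\circ\Phi$ is then a morphism. By Example~\ref{ex:identity}, the identity is composable with every morphism and is a strict unit; compare \cite[Remark~2.13]{HN}.

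\subsection{Systems from moduli spaces}\label{sec:moduli}

The Boundary axiom can be verified by counting points, as follows. A \emph{grid} on $W=S\times S'$ is the product of smooth triangulations of the two factors. Let $N=\dim W$.

\begin{lemma}\label{lem:detect}
Let $R\subset B\subset W$ be compact with $\dim B\le d$. Let $\gamma\in H^{BM}_d(B\setminus R)$, with coefficients in a rank one local system on $W$. Suppose there are grids of arbitrarily small mesh in which every $(N-d)$-cell $c$ satisfies
\[
c\cap R=\emptyset,\qquad\partial c\cap B=\emptyset,\qquad\gamma\cdot c=0,
\]
where the dot denotes intersection number. Then $\gamma=0$.
\end{lemma}

\begin{proof}
We suppress the coefficients. Since $H_c^{d+1}(B\setminus R)=0$, the universal coefficient theorem shows that $\gamma$ is determined by its pairing with $H^d_c(B\setminus R)$. By Alexander duality, this group is $H_{N-d}(W\setminus R,W\setminus B)$. A relative cycle $z$ has positive distance from $R$, and $\partial z$ has positive distance from $B$. So in a sufficiently fine grid, cellular approximation replaces $z$ by a homologous combination of $(N-d)$-cells. Hence $\gamma\cdot z=0$.
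\end{proof}

Now let $X$ be a countable $\Z/2$-graded set labeling critical manifolds. For $x\ne y$ and $k\in\Z$, let $M^k(x,y)$ be an oriented smooth manifold of dimension $n_x+k$, with a smooth map $e=(e_+,e_-)$ to $W=S(x)\times S(y)$. Assume it is empty unless $k\equiv|x|-|y|-1$. Assume also that the Finiteness axiom holds, where $x\to y$ now means that some $M^k(x,y)$ is nonempty.

A \emph{flow line of length $r$ and index $k$} is a point of a fiber product
\begin{equation}\label{eq:broken}
M^{k_1}(x,x_1)\times_{S(x_1)}\cdots\times_{S(x_{r-1})}M^{k_r}(x_{r-1},y),\qquad k=k_1+\cdots+k_r+r-1.
\end{equation}
As a notation only, write
\[
\partial M^k(x,y)=\coprod_{z,\ i+j=k-1}(-1)^{n_x+i}M^i(x,z)\times_{S(z)}M^j(z,y).
\]

\begin{proposition}\label{prop:moduli}
These data define a Morse-Bott system if the following hold.
\begin{description}
\item{(Transversality)} The fiber products \eqref{eq:broken} are transverse.
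\item{(Compactness)} A sequence in $M^k(x,y)$ with no convergent subsequence has a subsequence along which $e$ converges to the image of a flow line of index $k$ and length at least $2$.
\item{(Gluing)} For each $x,y,k$, there are grids on $W$ of arbitrarily small mesh, with cells transverse to the spaces \eqref{eq:broken}, with the following property. Whenever $c$ is an open cell for which $M^k\times_Wc$ is one-dimensional, one can add finitely many points to it to obtain a compact oriented topological $1$-manifold with boundary
\[
\partial M^k\times_Wc\ \sqcup\ (-1)^{n_x+k-N}M^k\times_W\partial c.
\]
\end{description}
\end{proposition}

\begin{proof}
Let $K_k$ be the image of the flow lines of index $k$, and let $B_{k-1}$ be the image of those of length at least $2$. Applying Compactness to each factor of \eqref{eq:broken} shows that both sets are compact. The space \eqref{eq:broken} has dimension $n_x+k-r+1$, so $K$ and $B$ are thin. The Breaking axiom is clear. The corner set comes from flow lines of length at least $3$, so it is thin.

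By Compactness, $e:M^k\to W$ is proper over the complement of $B_{k-1}$. Let $\mu_k$ be the pushforward of the fundamental class of that part of $M^k$. Away from $R$, the class $(-1)^{n_x}\ol\mu*\mu$ is then the pushforward of the fundamental class of $\partial M^k$.

Let $c$ be a cell as in Gluing. By transversality, its closure misses $R_{k-2}$ and its boundary misses $B_{k-1}$. The signed count of boundary points of a compact $1$-manifold is zero, so
\[
\#(\partial M^k\times_Wc)=-(-1)^{n_x+k-N}\mu_k\cdot\partial c=\partial\mu_k\cdot c.
\]
The second equality is the boundary formula \eqref{eq:stokes} for intersection numbers. Lemma~\ref{lem:detect} now gives the Boundary axiom.
\end{proof}

The same proof produces morphisms and homotopies from moduli spaces, with the boundary formulas of Definition~\ref{def:morphism}. For a morphism, use flow lines with exactly one factor from its moduli spaces. For a homotopy, that factor may also come from one of the two morphisms, and this counts as one additional break.

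\subsection{The case of circles}\label{sec:circles}

We refer to the systems of \cite[Definition~2.1]{HN} as \emph{$S^1$ systems}. We take $X$ to be countable and read ``generic'' as ``outside a null set''. The Baire category reading works equally well. These systems need not satisfy Compactness in Proposition~\ref{prop:moduli}, so they require a separate argument.

Recall that an $S^1$ system has oriented circles $S(x)$, and oriented $d$-manifolds $M_d(x,y)$ for $d\le3$, which are empty unless $d\equiv|x|-|y|$. The Finiteness axiom holds, each $M_0$ is finite, and $M_{d_+}\times_SM_{d_-}$ is transverse for $d_++d_-\le3$. For $p\in S(x)$ and $q\in S(y)$, write $pM_d$, $M_dq$ and $pM_dq$ for the fiber products with these points.\footnote{We read the space $M_d(x,y,q)$ of \cite{HN} as $-M_dq$. For odd $d$ this is \cite[Convention~2.2]{HN}. For even $d$, a literal reading of that convention gives the opposite sign. Ours is the sign for which \cite[(2.7)--(2.10)]{HN} follow from \eqref{eq:HN}, as \cite[Remark~2.5]{HN} says they are meant to.}

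For generic $p$ and $q$, the $1$-manifolds $M_1$, $pM_2$, $M_2q$ and $pM_3q$ have compactifications by finitely many points, to which $e$ extends. Their boundaries are transverse fiber products, obtained by imposing the constraints on the formula
\begin{equation}\label{eq:HN}
\partial M_d=\coprod_{d_++d_-=d}(-1)^{d_+}M_{d_+}\times_SM_{d_-}.
\end{equation}
Finally, \emph{axiom (e)} says that these fiber products gain no points when a one-dimensional factor is replaced by its compactification.

\begin{proposition}\label{prop:circles}
An $S^1$ system determines a Morse-Bott system, and a morphism of $S^1$ systems determines a morphism.
\end{proposition}

\begin{proof}
\emph{Step 1: the sets.} Put $K_{-1}=e(M_0)$ and $K_0=e(\ol M_1)$. For $k\ge1$, let $K_k(x,y)$ be the whole torus if $k$ has the allowed parity and a sequence of nonempty moduli spaces leads from $x$ to $y$. The remaining $K_k$ are empty. Put $B=KK$, so that $R=KKK$.

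Transversality gives $B_{-2}=\emptyset$. By axiom (e), $B_{-1}=e(\partial\ol M_1)$, which is finite. The set $B_0$ is covered by $e(M_1\times_SM_1)$ and finitely many horizontal and vertical circles. So $K$ and $B$ are thin, and $B[1]\subset K$.

We next show that $R$ is small. This is automatic in degrees $k\ge1$. Axiom (e) and $B_{-2}=\emptyset$ give $R_k=\emptyset$ for $k\le-2$.

The set $R_{-1}$ is the union of $B_{-1}K_0$, $K_0B_{-1}$ and the finite set $K_{-1}K_1K_{-1}$. The first of these lies in finitely many circles $\{a\}\times S(y)$, and by axiom (e) it misses $S(x)\times\{q\}$ for generic $q$. The second is symmetric. So $\dim R_{-1}\le0$, and $R_{-1}$ misses generic horizontal and vertical circles.

Every term of $R_0$ other than $K_0K_0K_0$ begins or ends with $K_{-1}$ or $B_{-1}$, and so lies in finitely many circles. Suppose that a generic $(p,q)$ is the image of a triple $(u_1,u_2,u_3)$ in $\ol M_1\times_S\ol M_1\times_S\ol M_1$. Then $u_1\in pM_1$ and $u_3\in M_1q$, and axiom (e) gives $u_2\in M_1$. Thus $(u_2,u_3)$ is a boundary point of $\ol{M_2q}$, contradicting axiom (e) for $pM_3q$. So $R_0$ is nowhere dense, and $\dim R_0\le1$.

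\emph{Step 2: the classes.} Put $\mu_{-1}=e_*[M_0]$, $\mu_0=e_*[\ol M_1]$, and $\mu_k=0$ for $k\ge2$. The class $\mu_1$ is to be a locally constant section of a local system on the complement of $B_0$.

Consider the pairs $(p,q)$ for which some divergent sequence in $M_2q$ has $e_+\to p$. They form a Borel set whose slice at a generic $q$ is finite, so they form a null set. Hence, for generic $(p,q)$, the count $\#(pM_2q)$ is the degree of $e_+$ on $\ol{M_2q}$ at $p$. For fixed generic $q$, this degree is locally constant in $p$ as long as $(p,q)\notin B_0$. The same holds with $p$ and $q$ exchanged. By Fubini's theorem, the count is almost everywhere constant on every rectangle disjoint from $B_0$. This defines $\mu_1$, and for generic $p$ and $q$ we have
\[
p*\mu_1=[\ol{pM_2}],\qquad\mu_1*q=[\ol{M_2q}].
\]

\emph{Step 3: the Boundary axiom.} Only $k=0,1,2$ need checking. Convolve the required equation with generic constraints: none if $k=0$, either $p$ or $q$ if $k=1$, and both if $k=2$. By associativity, each nonzero term on the right is the convolution of a finite set with a compact $1$-manifold. By axiom (e) and transversality, it is the class of the corresponding fiber product. Since $\delta=-\partial$ on correspondences from a circle, the resulting identity is the constrained form of \eqref{eq:HN} with $d=k+1$, and so it holds. This settles $k=0$. For $k=1,2$, apply Lemma~\ref{lem:detect} to generic grids, whose cells avoid the required sets by Step 1.

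\emph{Step 4: morphisms.} A morphism $\Phi:A_1\to A_2$ of $S^1$ systems gives an $S^1$ system $\underline A_1\sqcup_\Phi A_2$ on $X_1\sqcup X_2$; see \cite[Definition~3.8]{HN}. Here the gradings of $X_1$ are shifted by one, and $\underline A_1$ is obtained from $A_1$ by multiplying $M_d$ by $(-1)^d$. This replaces $\mu$ by $-\ol\mu$. Apply Steps 1--3 to this system. The axioms for the block from $X_1$ to $X_2$ are exactly those of Definition~\ref{def:morphism} with $t=0$.
\end{proof}

\section{Morse-Bott homology}\label{sec:homology}

\subsection{Operators with supports}

For each critical manifold $S$, choose a bounded complex $\mc I$ of injective sheaves representing $\mc D_S$, graded homologically; see \cite[\S3.1]{KS}. Put $C_*(S)=\Gamma(S;\mc I)$. This is a bounded complex of divisible groups with homology $H_*(S;\mc O)$. For a point we choose $\Q\to\Q/\Z$, in degrees $0$ and $-1$.

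Let $E=\Hom(C_*(S),C_*(S'))$. Its elements act on the right, and its differential $\delta$ is defined by
\begin{equation}\label{eq:delta}
\partial(af)=(\partial a)f+(-1)^{|a|}a(\delta f).
\end{equation}
Thus $\delta(fg)=(\delta f)g+(-1)^{|f|}f\,\delta g$. We say that $f$ is \emph{supported} in a compact set $K\subset S\times S'$ if, for every $a$,
\[
\supp(af)\subset\{b\mid(s,b)\in K\text{ for some }s\in\supp a\}.
\]
Such operators form a subcomplex $E_K$. We have $E_\emptyset=0$, $E_{S\times S'}=E$, and $E_KE_{K'}\subset E_{KK'}$.

\begin{proposition}\label{prop:kernel}
For compact sets $B\subset K$ there is an isomorphism
\[
H_k(E_K/E_B)\cong G_k(K\setminus B).
\]
It is natural for inclusions of pairs. It takes the connecting homomorphism to $\delta$, and the product of operators to the convolution \eqref{eq:conv}.
\end{proposition}

\begin{proof}
For a locally closed set $Z\subset S\times S'$ and $b\in S'$, put $Z^b=\{s\mid(s,b)\in Z\}$. Let $\mc F_Z=e_{-!}e_+^*\mc I$, where $e_\pm$ are the projections from $Z$. This is a complex of sheaves on $S'$ with stalks $\Gamma_c(Z^b;\mc I)$. Injective sheaves are c-soft, and so are their restrictions to locally closed sets \cite[\S2.5]{KS}. Therefore $\mc F_Z$ represents $Re_{-!}e_+^*\mc D_S$, and there is an exact sequence
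\[
0\to\mc F_{K\setminus B}\to\mc F_K\to\mc F_B\to0.
\]

Softness also shows that $\mc F_K$ is a quotient of the constant sheaf with value $C_*(S)$. The stalk of the kernel at $b$ consists of those $a$ whose support misses $K^b$. An element $f\in E$ is the same as a map from this constant sheaf to $\mc I'$, and it kills the kernel exactly when $f\in E_K$. So $E_K=\Hom(\mc F_K,\mc I')$. Since $\mc I'$ is injective, it follows that
\[
E_K/E_B=\Hom(\mc F_{K\setminus B},\mc I').
\]
By \eqref{eq:verdier}, the homology of this complex is $G_*(K\setminus B)$. The identification is natural and respects exact sequences. It evaluates an operator on the fundamental class of $S$, which has degree $n$, so \eqref{eq:delta} gives the sign $(-1)^n$ in the connecting homomorphism.

For products, put $Z=K\setminus B$, $Z'=K'\setminus B'$, $B''=BK'\cup KB'$ and $Z''=KK'\setminus B''$. The preimage $V$ of $Z''$ in the compact space $K\times_{S'}K'$ is proper over $Z''$ and is open in $Z\times_{S'}Z'$. Given relative cycles $f$ and $g$, consider
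\[
\mc F_{Z''}\longrightarrow e'_{-!}{e'_+}^*\mc F_Z\stackrel{f}{\longrightarrow}e'_{-!}{e'_+}^*\mc I'=\mc F_{Z'}\stackrel{g}{\longrightarrow}\mc I''.
\]
Here $e'_\pm$ are the projections from $Z'$, and the first arrow is pullback to $V$ followed by extension by zero. A germ of $\mc F_{Z''}$ at $c$ is represented by some $a\in C_*(S)$ whose support misses $(B'')^c$. The first two arrows send it to the restriction of $af$ to $(Z')^c$, and the last sends this to the germ of $afg$. So the composite is the sheaf map given by $fg$.

Now apply the natural transformation $e'_{-!}\to Re'_{-!}$. The last two arrows become the convolution on $Z\times_{S'}Z'$. Precomposition with the first arrow becomes restriction to $V$ followed by pushforward to $Z''$. This is \eqref{eq:conv}.
\end{proof}

\subsection{Lifts: definition}

A \emph{matrix of degree $t$} from $X$ to $X'$ is a family of operators $f_k(x,y)$ of degree $k$ from $C_*(S(x))$ to $C_*(S(y))$, which vanish unless $k+|y|-|x|\equiv t$. We require that only finitely many be nonzero for each $x$. The matrix \emph{represents} a correspondence $(K,B,\mu)$ if each $f_k$ is supported in $K_k$, each $\delta f_k$ is supported in $B_{k-1}$, and the class of $f_k$ is $\mu_k$.

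A \emph{lift} of a system $A$ is a matrix $m$ which represents $(K,B,\mu)$ and satisfies $\delta m=\ol mm$. Given a lift, define
\begin{equation}\label{eq:complex}
C_*(A)=\bigoplus_{x\in X}C_*(S(x)),\qquad Da=\partial a-(-1)^{|a|}am.
\end{equation}
Here $|a|$ is the degree in $C_*(S(x))$, and the total degree of $a$ is $|a|+|x|$. By \eqref{eq:delta}, $D^2a=a(\ol mm-\delta m)=0$.

Let $m$ and $m'$ be lifts of $A$ and $A'$. To a matrix $f$ of degree $t$, associate the map $a\mapsto(-1)^{t|a|}af$ from $C_*(A)$ to $C_*(A')$. By \eqref{eq:delta}, the graded commutator of this map with $D$ is the map associated to
\begin{equation}\label{eq:d}
df=\begin{cases}\delta f-\ol fm'+mf,&t\text{ even},\\ \delta f-\ol fm'-\ol mf,&t\text{ odd}.\end{cases}
\end{equation}
In particular $d^2=0$. A \emph{lift} of a morphism is a matrix $f$ which represents it and satisfies $df=0$. It defines a chain map.

\subsection{Lifts: the key property}

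Say that a pair $(x_1,y_1)$ \emph{precedes} a different pair $(x,y)$ if $x_1\le x$ and $y_1\ge y$. Apart from $\delta f(x,y)$, the $(x,y)$ entry of $df$ involves $f$ only at preceding pairs.

\begin{proposition}\label{prop:lift}
\begin{description}
\item{(a)} Every system has a lift.
\item{(b)} Fix lifts of $A$ and $A'$. Let $\Psi$ be empty or a morphism, with a lift $\psi$. Then every primitive $\Phi$ of $\Psi$ has a representative $f$ with $df=\psi$.
\item{(c)} Conversely, if a correspondence $\Phi$ satisfies the Breaking axiom of Definition~\ref{def:morphism} and has a representative $f$ with $df=\psi$, then it satisfies the Boundary axiom.
\end{description}
\end{proposition}

\begin{proof}
(b) At pairs where $K^\Phi$ is empty we set $f=0$, and by Breaking all terms of the equation vanish there. Each remaining pair is preceded by only finitely many others, so we can use induction. Suppose that $f$ has been constructed at the pairs preceding $(x,y)$. Let $f^\circ$ agree with $f$ at those pairs and vanish elsewhere. We must solve
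\[
\delta f_k(x,y)=z,\qquad z=(\psi-df^\circ)_{k-1}(x,y).
\]
The matrix $\psi-df^\circ$ is $d$-closed and vanishes at all preceding pairs. Hence $\delta z=0$.

Abbreviate $K^\Phi_k(x,y)$, $B^\Phi_{k-1}(x,y)$ and $R^\Phi_{k-2}(x,y)$ by $K$, $B$ and $R$. The operator $z$ is a sum of terms, each of which is supported in $B$ and has boundary supported in $R$. By Proposition~\ref{prop:kernel}, the class of $z$ in $G_{k-1}(B\setminus R)$ is the right hand side of the Boundary axiom.

Choose any $f'\in E_K$ with $\delta f'\in E_B$ and with class $\mu^\Phi_k(x,y)$. By the Boundary axiom, the cycle $\delta f'-z\in E_B$ has class zero in $G_{k-1}(B\setminus R)$. By Corners and \eqref{eq:vanish}, we have $G_{k-1}(R)=0$. So the map
\[
H_{k-1}(E_B)=G_{k-1}(B)\longrightarrow G_{k-1}(B\setminus R)
\]
is injective. Therefore $\delta f'-z=\delta g$ for some $g\in E_B$. Now $f_k(x,y)=f'-g$ has the required support, class and boundary. Only finitely many $k$ give nonzero operators, since $E$ is bounded.

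(a) Use the same induction over pairs $x>y$, with $z=(\ol mm)_{k-1}(x,y)$. This is a cycle because, by the equation at preceding pairs,
\[
\delta(\ol mm)=-\ol{\delta m}\,m+m\,\delta m=-m\ol mm+m\ol mm=0
\]
in the $(x,y)$ entry. The rest of the argument is unchanged.

(c) Take the classes of the terms of $df=\psi$ in $G_{k-1}(B^\Phi_{k-1}\setminus R^\Phi_{k-2})$, using Proposition~\ref{prop:kernel}.
\end{proof}

\subsection{Functoriality and independence of choices}\label{sec:functoriality}

\begin{proposition}\label{prop:functor}
Fix lifts of the systems involved.
\begin{description}
\item{(a)} Any two lifts of a morphism are chain homotopic.
\item{(b)} Lifts of homotopic morphisms are chain homotopic.
\item{(c)} If $\Phi$ and $\Psi$ are composable, with lifts $f$ and $g$, then $\Psi\circ\Phi$ is a morphism with lift $fg$.
\end{description}
\end{proposition}

\begin{proof}
(a) The difference of two lifts of $\Phi$ is a lift of the morphism $(K^\Phi,B^\Phi,0)$. We claim that $(K^\Phi[1],K^\Phi,0)$ is a primitive of this morphism. Breaking holds because $KK^\Phi[1]\subset B^\Phi[1]\subset K^\Phi$, and likewise on the right. The corner set is $B^\Phi$, because $BK^\Phi[1]\subset KK^\Phi\subset B^\Phi$, and likewise on the right. The Boundary axiom reads $0=0$. Proposition~\ref{prop:lift}(b) now supplies a chain homotopy.

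(b) Apply Proposition~\ref{prop:lift}(b) to the homotopy, taking $\psi$ to be the difference of the two lifts.

(c) Breaking holds because $KK^\Phi K^\Psi\subset B^\Phi K^\Psi$, and likewise on the right. The matrix $fg$ is a chain map, and by Proposition~\ref{prop:kernel} it represents $\Psi\circ\Phi$. The Boundary axiom follows from Proposition~\ref{prop:lift}(c).
\end{proof}

Now take two lifts of the same system $A$, possibly using different complexes $\mc I$. A lift of the identity morphism gives a chain map between the two complexes \eqref{eq:complex}, which is unique up to chain homotopy. A composite of two such maps is again a lift of the identity morphism. When the two choices coincide, the identity operator is such a lift. So these maps form a transitive system of chain homotopy equivalences. Since the identity morphism is a strict unit, they commute up to chain homotopy with the lifts of any morphism.

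\begin{definition}
The \emph{Morse-Bott homology} $H_*(A)$ is the homology of $C_*(A)$. For a morphism $\Phi$, we let $\Phi_\sharp$ be the chain homotopy class of its lifts.
\end{definition}

\subsection{Realizing chain maps and chain homotopies}

We begin with some algebra. Let $J$ be a $\Z/2$-graded complex of divisible groups. Its boundaries are divisible and so split off. Hence $J$ is the direct sum of two complexes, each obtained from a two-term complex of divisible groups by reducing the grading mod $2$. It follows that $\Hom(-,J)$ preserves quasi-isomorphisms. So chain homotopy classes of maps into $J$ are the same as morphisms in the derived category.

\begin{lemma}\label{lem:finite}
The inclusion of the complex of matrices into $\Hom(C_*(A),C_*(A'))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Matrices are the maps which send each $C_*(S(x))$ into finitely many summands. Suppose first that $X=\{x\}$. The complex of matrices is then the direct limit of the complexes $\Hom(C_*(S(x)),J)$, where $J$ runs over the subcomplexes of $C_*(A')$ given by finite downward closed subsets of $X'$. Choose a quasi-isomorphism from a finitely generated free complex to $C_*(S(x))$. By the preceding paragraph, replacing $C_*(S(x))$ by this complex changes the homology of neither side. After this replacement the two sides are equal.

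In general, filter $C_*(A)$ by height. Both sides are inverse limits of towers of surjections, whose kernels are products of the complexes just considered. The five lemma and the Milnor exact sequence complete the proof.
\end{proof}

\begin{proposition}\label{prop:move}
Let $t$, $\Psi$ and $\psi$ be as in Proposition~\ref{prop:lift}(b), and let $f$ be any matrix of degree $t$ with $df=\psi$.
\begin{description}
\item{(a)} There is a matrix $g$ such that $f-dg$ represents a primitive $\Phi$ of $\Psi$ whose corner set is thin.
\item{(b)} If $t=0$ and $\Lambda:A_0\to A$ is a morphism whose corner set is thin, then we can also arrange that $\Lambda$ and $\Phi$ are composable.
\end{description}
\end{proposition}

\begin{proof}
\emph{Step 1: general position.} Let $T$ range over $\Delta,K,B$, and in case (b) also over $K^\Lambda,B^\Lambda,R^\Lambda$. Let $T'$ range over $\Delta,K',B'$. We claim that any open set $U\subset S(x)\times S(y)$ has a smooth triangulation such that $T\sigma T'$ is thin for every simplex $\sigma$ and all such $T,T'$. Here $\sigma$ is placed in degree $\dim\sigma-n_x$.

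Indeed, the sets $T_i(x_0,x)\times T'_j(y,y_0)$ are covered by countably many smooth images of manifolds of dimension at most $(n_{x_0}+i)+(n_y+j)$. These manifolds map to $S(x)\times S(y)$. After a generic diffeomorphism of $U$, all simplices of a given triangulation are transverse to all these maps. The fiber products then have dimension at most $n_{x_0}+i+j+\dim\sigma-n_x$, and their images cover $T_i\sigma T'_j$. This proves the claim.

\emph{Step 2: the construction.} Consider the pairs $(x,y)$ which equal, or are preceded by, a pair at which $f$ is nonzero or $K^\Psi$ is nonempty. For each $x$ there are finitely many of these. Enumerate them compatibly with precedence. At all other pairs, let $\Phi$ be empty.

Suppose that the pairs preceding $(x,y)$ have been treated, and let $k$ have the allowed parity. Put $W=S(x)\times S(y)$ and
\[
P=\big(K^\Psi\cup KK^\Phi\cup K^\Phi K'\big)_{k-1}(x,y).
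\]
This set is compact. Since $df=\psi$, the operator $\delta f_k(x,y)$ is supported in $P$. Triangulate $W\setminus P$ as in Step 1. Let $\Sigma_k$ be the $(n_x+k)$-skeleton and $\Sigma^-_{k-1}$ the $(n_x+k-1)$-skeleton. Define the compact sets
\[
K^\Phi_k(x,y)=P\cup\Sigma_k,\qquad B^\Phi_{k-1}(x,y)=P\cup\Sigma^-_{k-1}.
\]
The complement of $K^\Phi_k$ is a union of open simplices of dimension greater than $n_x+k$. Therefore
\[
H_k\big(E/E_{K^\Phi_k}\big)=G_k(W\setminus K^\Phi_k)=0.
\]
So there is an operator $g_{k+1}$ such that $f_k-\delta g_{k+1}$ is supported in $K^\Phi_k$. Regard the operators $g_{k+1}$ as a matrix concentrated at $(x,y)$, and subtract its differential from $f$. This changes $f$ only at $(x,y)$ and at later pairs. Let $\mu^\Phi_k(x,y)$ be the class of the new $f_k(x,y)$.

Each entry is changed finitely many times, so the process yields $g$ and $\Phi$. Breaking holds by construction, and the Boundary axiom holds by Proposition~\ref{prop:lift}(c).

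\emph{Step 3: dimensions.} By induction on pairs, using \eqref{eq:absorb} and the Breaking axiom for $\Psi$, we obtain the first inclusion below. The other two follow by substituting it into the definitions:
\begin{align*}
K^\Phi&\subset K^\Psi[1]\cup\wh K\Sigma\wh K',\\
B^\Phi&\subset K^\Psi\cup\Sigma^-\cup K\Sigma\wh K'\cup\wh K\Sigma K',\\
R^\Phi&\subset B^\Psi\cup K\Sigma^-\cup\Sigma^-K'\cup B\Sigma\wh K'\cup K\Sigma K'\cup\wh K\Sigma B'.
\end{align*}
Every term on the right is thin by Step 1. This proves (a).

For (b), $\Psi$ is empty. The corner set of $\Phi\circ\Lambda$ lies in $R^\Lambda K^\Phi\cup B^\Lambda B^\Phi\cup K^\Lambda R^\Phi$. Substitute the three inclusions above into this set, into $K^\Lambda K^\Phi$, and into $B^\Lambda K^\Phi\cup K^\Lambda B^\Phi$. Simplify using Example~\ref{ex:identity} and the inclusions
\[
K^\Lambda K\subset B^\Lambda,\qquad K^\Lambda B\cup B^\Lambda K\subset R^\Lambda.
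\]
Each resulting term has the form $T\Sigma T'$ or $T\Sigma^-T'$ as in Step 1, possibly shifted by $[1]$. So all three sets are thin.
\end{proof}

\subsection{Cascades}\label{sec:cascades}

Regard a critical manifold $S$ as a system with one element. Choose a Morse function on $S$ and a Morse--Smale metric which is standard near the critical points. The unstable manifolds, the stable manifolds, and the space of finite flow segments compactify to manifolds with corners \cite{W}. The last of these, suitably oriented, has boundary given by the diagonal and the products of the stable and unstable manifolds of each critical point \cite{HL}.

We restate this in our terms. Let $F$ be the Morse complex with coefficients in $\mc O$, regarded as a system of points whose differential is $-\mu$. The unstable manifolds give a morphism $\alpha:F\to S$, and the stable manifolds give a morphism $\beta:S\to F$. The flow segments give a homotopy $\eta$ from $\alpha\circ\beta$ to the identity. In each case, $K$ is the image of the compactification and $B$ is the image of its boundary. The map $\alpha_\sharp$ is the isomorphism from cellular homology to $H_*(S;\mc O)$. We call $(F,\alpha,\beta,\eta)$ a \emph{contraction} of $S$.

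An oriented circle with base point $p$ also has the following contraction. The complex $F$ has generators $\hat x$ and $\check x$, of degrees $1$ and $0$. Cut the circle at $p$ to obtain the arc $[0,1]$. Then $\alpha$ assigns the arc to $\hat x$ and $p$ to $\check x$, while $\beta$ assigns $p$ to $\hat x$ and the arc to $\check x$. The homotopy $\eta$ is the triangle $\{0\le a\le b\le1\}$, oriented by $da\wedge db$. Coefficients are always transported in the positive direction. The boundary of $\hat x$ is $0$ or $-2\check x$, according to whether or not $\mc O$ is trivial. The three sides of the triangle give the Boundary axiom for $\eta$.

Given a system $A$, choose a contraction $F_x$ of each $S(x)$. A \emph{word} is a composite
\begin{equation}\label{eq:word}
K^\alpha\,K\,K^\eta\,K\cdots K^\eta\,K\,K^\beta,
\end{equation}
where at most one factor may be replaced by the corresponding set $B$. The contractions are \emph{admissible} if all words of negative degree are empty. In that case, every convolution
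\begin{equation}\label{eq:cascade}
\mu^\alpha*\mu*\mu^\eta*\mu*\cdots*\mu^\eta*\mu*\mu^\beta
\end{equation}
of degree zero is an integer.

\begin{proposition}\label{prop:cascade}
\begin{description}
\item{(a)} Morse contractions become admissible after they are moved by generic diffeomorphisms of the manifolds $S(x)$.
\item{(b)} For admissible contractions, there is a quasi-isomorphism $j:\bigoplus_xF_x\to C_*(A)$. The differential on the source is the sum of the differentials of the $F_x$ and the integers \eqref{eq:cascade}, with the signs given by \eqref{eq:hpl} below.
\item{(c)} In the setting of Proposition~\ref{prop:moduli}, for generic diffeomorphisms, \eqref{eq:cascade} is a signed count of cascades. These are tuples of elements of the moduli spaces, joined by Morse flow segments of positive length, which start on an unstable manifold and end on a stable manifold.
\end{description}
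\end{proposition}

\begin{proof}
(a) Suppose a point of a word uses a diagonal point of $K^\eta_1$ or $B^\eta_0$. Merge the two neighboring factors, using
\[
K_kK_l\subset B_{k+l}\subset K_{k+l+1},\qquad B_kK_l\cup K_kB_l\subset B_{k+l+1}.
\]
This gives a point of a shorter word of the same degree. So it suffices to exclude points for which the two endpoints of each $\eta$ factor are distinct.

Cover each factor by countably many smooth images. The elements of $X$ occurring in a word are distinct, and the diffeomorphisms of $S(x)$ move two distinct points independently. By parametric transversality, all the resulting fiber products are transverse for generic diffeomorphisms. Their dimensions are at most the degree of the word, so they are empty when the degree is negative.

(b) Lift $\alpha$, $\beta$ and $\eta$ by Proposition~\ref{prop:lift}. This gives chain maps $i$ and $\pi$ between $\bigoplus_xF_x\otimes C_*(\pt)$ and $\bigoplus_xC_*(S(x))$, and a map $h$ with $i\pi-1=\partial h+h\partial$. In this proof we compose maps in the usual order. Let $u=D-\partial$, which strictly lowers height, and let $\partial_F$ be the differential on $\bigoplus_xF_x\otimes C_*(\pt)$. The perturbation lemma \cite{Cr} states that, for such data,
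\begin{equation}\label{eq:hpl}
D_F=\partial_F+\sum_{r\ge0}\pi u(hu)^ri
\end{equation}
is a differential, and that $j=\sum_{r\ge0}(hu)^ri$ is a chain map from $D_F$ to $D$. Filtering by height shows that $j$ is a quasi-isomorphism, since $i$ is one.

Each term in \eqref{eq:hpl} is an endomorphism of $C_*(\pt)=(\Q\to\Q/\Z)$ supported in a word. Endomorphisms of positive degree vanish, because $\Hom(\Q/\Z,\Q)=0$. The terms of negative degree vanish by admissibility. The terms of degree zero are cycles, again by admissibility, so they are multiplications by integers. By Proposition~\ref{prop:kernel}, these integers are \eqref{eq:cascade} up to the signs in $u$ and $h$. Thus $D_F$ preserves the subcomplex $\bigoplus_xF_x\otimes\Z$. Its inclusion is a quasi-isomorphism, by the height filtration.

(c) By admissibility, a configuration contributing in degree zero meets none of the sets $B$. So the fiber product of the open moduli spaces is compact. It is transverse by the argument for (a). Hence the convolution is its signed count.
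\end{proof}

We now compare with the cascade complex of \cite[\S3.2]{HN}. Let $\partial_{HN}$ denote its differential and $\Phi_{HN}$ its induced chain maps. Let $\theta$ multiply $\hat x$ and $\check x$ by $(-1)^{|x|}$.

\begin{proposition}\label{prop:compare}
For an $S^1$ system, the contractions given by generic base points are admissible, and $D_F=\theta\partial_{HN}\theta$. For a morphism $\Phi:A_1\to A_2$ of $S^1$ systems, $\Phi_\sharp j_1\theta$ is chain homotopic to $j_2\theta\Phi_{HN}$.
\end{proposition}

\begin{proof}
A word has a base point constraint at its start if it starts from a generator $\check x$, and at its end if it ends at a generator $\hat y$. Assign weight $k+1$ to a factor $K_k$. The degree of \eqref{eq:word} is the total weight minus the number of constraints.

In negative degree, there is either a constraint on a factor $M_0$ or two constraints on a single factor $\ol M_1$. So the word is generically empty. In a nonempty word of degree zero, the weight of each factor equals the number of constraints on it. Passing to the boundary of one factor then has one of two effects. It may impose a further base point constraint on a finite set. Or it may produce $B_{-2}$, or $B_{-1}$ with one constraint, or $B_0$ with two constraints. All of these are generically empty. This proves admissibility.

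The interior of the triangle $\eta$ is the cyclic ordering condition of \cite{HN}, and the parallel transports are the same as there. So \eqref{eq:cascade} counts the cascades of \cite{HN}. It remains to compare signs. The map $h$ sends a point to the positively oriented arc from it to the base point. The map $u$ has sign $+$ on an arc and sign $-$ on a point, so an initial constraint contributes $-1$. A final constraint produces $M_dq$, which is minus the space used in \cite{HN}. Thus the two counts differ by $-1$ for each constraint. The number of constraints is the total weight, which is $|x|-|y|$ mod $2$. The coefficients from $\hat x$ to $\check x$ agree. Hence $D_F=\theta\partial_{HN}\theta$.

Let $\tau$ negate each $\hat x$ and fix each $\check x$. Then $\theta\tau$ is $-1$ to the total degree, so $D_F=-\tau\partial_{HN}\tau$. Apply this to the system $\underline A_1\sqcup_\Phi A_2$. By \cite[\S3.6]{HN}, the off-diagonal block of its $\partial_{HN}$ is $\Phi_{HN}\tau$. So the off-diagonal block of $D_F$ is $-\tau\Phi_{HN}$.

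Lift this system using $-\ol m_1$, $m_2$ and a lift of $\Phi$. The off-diagonal block of $D$ is then $-\Phi_\sharp\epsilon$, where $\epsilon a=(-1)^{|a|}a$. The map $j$ is triangular, with diagonal blocks $\underline j_1$ and $j_2$. Conjugation by $\epsilon$ negates $h$, and takes the map $u$ for $\underline A_1$ to minus the map $u$ for $A_1$. Therefore $\epsilon\underline j_1=j_1\tau$. Now take the off-diagonal block of the equation $Dj=jD_F$ and compose on the right with $\tau$. The result says that $\Phi_\sharp j_1$ is chain homotopic to $j_2\tau\Phi_{HN}\tau=j_2\theta\Phi_{HN}\theta$.
\end{proof}

\begin{remark}
The chain homotopies constructed in \cite[\S\S3.8--3.9]{HN}, together with Proposition~\ref{prop:compare} and Theorem~\ref{thm:main}(c.ii), show two further compatibilities. Morphisms which are homotopic in the sense of \cite{HN} are homotopic in our sense. Their composition, when it is defined, represents the composition of our homotopy classes.
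\end{remark}

\subsection{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) follow from Proposition~\ref{prop:lift}, \S\ref{sec:functoriality}, and Proposition~\ref{prop:cascade}.

For (c.i), Lemma~\ref{lem:finite} shows that a chain map is homotopic to a matrix $f$ with $df=0$. Apply Proposition~\ref{prop:move}(a) with $t=0$.

For (c.ii), let $\psi$ be the difference of lifts of $\Phi$ and $\Phi'$. By Lemma~\ref{lem:finite}, $\psi=df$ for some matrix $f$. Apply Proposition~\ref{prop:move}(a) with $t=1$ and $\Psi=\Phi-\Phi'$.

For (c.iii), apply Proposition~\ref{prop:move}(a) to a lift of the first morphism, obtaining a morphism $\Lambda$ with thin corner set. Then apply Proposition~\ref{prop:move}(b) to a lift of the second. The new morphisms are composable, and they are homotopic to the old ones by (c.ii).

Part (d) consists of Propositions~\ref{prop:moduli}, \ref{prop:circles} and~\ref{prop:compare}.
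\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}(b) and (c), homotopy is an equivalence relation, and $\Phi\mapsto\Phi_\sharp$ is a bijection from $[A,A']$ to the set of chain homotopy classes of chain maps. Composing composable representatives corresponds to composing chain maps. So we have a category. Since $C_*(A')$ consists of divisible groups, $C_*$ is a fully faithful functor to the derived category. The homology $H_*(A)$ is countable by Proposition~\ref{prop:cascade}.

Every $\Z/2$-graded complex of abelian groups is isomorphic in the derived category to its homology, because subgroups of free abelian groups are free. A countable graded group has a countable two-step free resolution. Take $X$ to be a basis of this resolution, with each $S(x)$ a point, and let $-\mu_0$ be the matrix of the resolution. Let $K_0$ record its nonzero entries, with all other sets empty. This is a system with the prescribed homology, so the functor is essentially surjective. The exact sequence is the universal coefficient theorem.
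\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and A. J. Blumberg, \emph{Foundation of Floer homotopy theory I: Flow categories}, arXiv:2404.03193.

\bibitem{BH} A. Banyaga and D. E. Hurtubise, \emph{Morse-Bott homology}, Trans. Amer. Math. Soc. 362 (2010), 3997--4043.

\bibitem{BC} J.-F. Barraud and O. Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007), 657--722.

\bibitem{Bon} C. M. Bonciocat, \emph{Revisiting the Cohen-Jones-Segal construction in Morse-Bott theory}, arXiv:2409.11278.

\bibitem{Bou} F. Bourgeois, \emph{A Morse-Bott approach to contact homology}, PhD thesis, Stanford University, 2002.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{CK} L. C\^ot\'e and Y. B. Kartal, \emph{Equivariant Floer homotopy via Morse-Bott theory}, arXiv:2309.15089.

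\bibitem{Cr} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{DME} A. Daemi and M. Miller Eismeier, \emph{Instantons and rational homology spheres}, arXiv:2210.14071.

\bibitem{Fr} U. Frauenfelder, \emph{The Arnold-Givental conjecture and moment Floer homology}, Int. Math. Res. Not. 2004, 2179--2269.

\bibitem{Fu} K. Fukaya, \emph{Floer homology of connected sum of homology 3-spheres}, Topology 35 (1996), 89--136.

\bibitem{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Finite volume flows and Morse theory}, Ann. of Math. 153 (2001), 1--25.

\bibitem{HO} A. Hedenlund and T. P. Oldervoll, \emph{Structured flow categories and twisted presheaves}, arXiv:2603.29576.

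\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{HN} M. Hutchings and J. Nelson, \emph{Axiomatic $S^1$ Morse-Bott theory}, Algebr. Geom. Topol. 20 (2020), 1641--1690; arXiv:1711.09996.

\bibitem{HN2} M. Hutchings and J. Nelson, \emph{$S^1$-equivariant contact homology for hypertight contact forms}, J. Topol. 15 (2022), 1455--1539.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{P} J. Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. 20 (2016), 779--1034.

\bibitem{Sch} M. Schwarz, \emph{Equivalences for Morse homology}, arXiv:math/9905152.

\bibitem{W} K. Wehrheim, \emph{Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing}, Geom. Topol. Monogr. 18 (2012), 369--450.

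\bibitem{Z} Z. Zhou, \emph{Morse-Bott cohomology from homological perturbation theory}, arXiv:1902.06587.

\end{thebibliography}

\end{document}
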